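# Superfluid Density of Lattice Bosons Beyond the Bogoliubov Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the zero-temperature superfluid density of the Bose-Hubbard model to second order in the inverse filling, in three or more dimensions. We prove that the expansion is asymptotically exact when the thermodynamic limit is taken first. The first-order term is the known Gaussian result. The second-order term contains a three-phonon current response, which puts the superfluid density strictly below the kinetic-energy sum rule and dominates this order in the Josephson-array regime. To exclude additional response at very low frequency, we use exactly divergence-free flows in configuration space.

## I. Introduction

A lattice breaks Galilean invariance, so lattice bosons can have a normal component even in their ground state. Yanay and Mueller [1] calculated this component at large filling $n$ by keeping Gaussian fluctuations about a coherent state; see also the Bogoliubov treatment of Rey et al. [2]. At that order the ground-state superfluid density is determined by the kinetic energy alone. Later work includes a quantized Gutzwiller approximation [3] and a hydrodynamic theory of the thermal corrections [4]. These calculations do not bound the neglected terms.

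Rigorous results include superfluidity in the Gross-Pitaevskii limit [5], expansions beyond Bogoliubov theory for confined mean-field gases [6], and the energy of the dilute lattice gas [7]. Recent OpenAI preprints [8] establish condensation and the leading depletion law for dilute continuum gases in the thermodynamic limit. Such results do not determine the lattice superfluid density, which is an inverse frequency moment of a gapless spectrum.

Here we prove the zero-temperature formula of Ref. [1] and obtain the next term. We know of no earlier calculation of this term. Our bound on phase fluctuations adapts the route-averaging method of Ref. [8], which builds on Refs. [9,10]. It also uses Lee-Yang polynomials [11,12]. Our treatment of low frequencies is in the spirit of Thomson's principle and Varadhan's non-gradient method [13].

Section II defines the superfluid density and Section III presents the result. Appendix A establishes the Gaussian limit, Appendix B calculates the superfluid density, and Appendix C proves the fluctuation bounds on which both rely.

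## II. Superfluid Density

Consider $N$ bosons on a periodic cubic lattice of $V=L^D$ sites, with spacing $a_0$ and hopping $J$. Apply a phase $\Theta$ to each bond in the direction $\hat 1$. As in Ref. [1],

$$\rho_s=\frac{2ma_0^2J}{\hbar^2}\frac{m}{a_0^D}\,n_s,\qquad n_s=\frac1{2JV}\frac{\partial^2E_0}{\partial\Theta^2}\Big|_{\Theta=0}.$$

We set $J=1$. Let $\psi$ be the positive normalized ground state, and put $K=H-E_0$. The ground state is nondegenerate, so perturbation theory in $\Theta$ gives exactly

$$n_s=\langle a^\dagger_{x+\hat1}a_x\rangle-\Pi,\qquad \Pi=\frac1V\langle j\psi,K^{-1}j\psi\rangle, \tag{1}$$

where $j=\sum_x(a^\dagger_{x+\hat1}a_x-a_x^\dagger a_{x+\hat1})$. The first term is the sum-rule bound, and $\Pi\ge0$ is the paramagnetic response.

## III. Large Filling

### A. Model

With $\eta_x=a_x^\dagger a_x$, the Hamiltonian is

$$H=\sum_{\langle xy\rangle}(a_x-a_y)^\dagger(a_x-a_y)+\frac U2\sum_x\eta_x(\eta_x-1).$$

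We write $n=N/V$ and $U=g/n$, with $g>0$ and $D\ge3$ fixed. We take $L\to\infty$ and then $n\to\infty$. It suffices to consider sequences in which $V$ outgrows every power of $n$, so we drop corrections of relative order $1/V$. Constants $c,C$ do not depend on $n$ or $L$.

### B. Expansion about the Condensate

Define

$$\bar a=\frac1V\sum_xa_x,\qquad \tilde a_x=a_x-\bar a,\qquad \hat\nu=\frac1V\sum_x\tilde a_x^\dagger\tilde a_x=n-\bar a^\dagger\bar a,$$

$$\alpha_x=\Big(1+\frac{\hat\nu}{2n}\Big)\frac{\bar a^\dagger\tilde a_x}{\sqrt n},\qquad X=\alpha+\alpha^\dagger,\qquad P=\alpha-\alpha^\dagger .$$

For operators, $O(n^{-s})$ means $n^{-s}$ times a polynomial, with bounded coefficients, in $\tilde a_x^\dagger\tilde a_y$, $\bar a^\dagger\tilde a_x/\sqrt n$, their adjoints, and spatial averages of such polynomials. This class is preserved by commutation with $H$.

The $\alpha_x$ conserve $N$ and sum to zero. Since $(1-u)(1+u/2)^2=1+O(u^2)$, their nonzero Fourier modes are canonical up to relative $O(n^{-2})$. Substitution gives

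$$H=\tfrac12gnV+H_2+n^{-1/2}H_3+n^{-1}H_4+V\,O(n^{-3/2}), \tag{2}$$

$$H_2=\sum_x\Big[\alpha^\dagger(\epsilon+g)\alpha+\frac g2(\alpha^2+\alpha^{\dagger2})\Big],\qquad H_3=g\sum_x\alpha^\dagger X\alpha,$$

$$H_4=\frac g2\sum_x\big[\alpha^{\dagger2}\alpha^2-\hat\nu(\alpha^2+\alpha^{\dagger2})-3\hat\nu^2\big].$$

Here functions of momentum act by convolution, and

$$\epsilon_k=4\sum_\mu\sin^2\frac{k_\mu}2,\qquad E_k=\sqrt{\epsilon_k(\epsilon_k+2g)},\qquad S_k=\frac{\epsilon_k}{E_k},$$

with $S_0=0$. The density fluctuation is

$$q_x\equiv\frac{\eta_x-n}{\sqrt n}=X_x+n^{-1/2}w_x+O(n^{-1}),\qquad w_x=\alpha_x^\dagger\alpha_x-\hat\nu .$$

The phonon operators $b$ are defined by $\beta\equiv X+SP=2\sqrt S\,b$. Then $H_2=Ve_1+\sum_kE_kb_k^\dagger b_k$. Writing $\int$ for the normalized integral over the Brillouin zone, the phonon vacuum $\Omega$ has

$$e_1=\frac12\int(E-\epsilon-g),\qquad \nu=\langle\alpha^\dagger\alpha\rangle_\Omega=\int\frac{(1-S)^2}{4S},\qquad \nu_a=\langle\alpha^2\rangle_\Omega=-\int\frac{1-S^2}{4S}.$$

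The part of $H_3$ that creates three phonons is $\frac1{6\sqrt V}\sum\Gamma\,b^\dagger_{k_1}b^\dagger_{k_2}b^\dagger_{k_3}$, summed over $k_1+k_2+k_3=0$, with

$$\Gamma=-\frac g2\,\frac{S_1+S_2+S_3-3S_1S_2S_3}{\sqrt{S_1S_2S_3}}.$$

We write $\mathcal E=E_1+E_2+E_3$, and $\iint$ for the integral over $k_1,k_2$.

### C. Superfluid Density

Define

$$e_2=\frac g2(\nu_a^2-2\nu\nu_a-\nu^2)-\frac16\iint\frac{\Gamma^2}{\mathcal E},\qquad \Pi_2=\frac23\iint\frac{v^2\,\Gamma^2}{\mathcal E^3}, \tag{3}$$

where $v=\sum_{i=1}^3\sin(k_i\cdot\hat1)$. The integrals converge because $\mathcal E\ge2g\sum S_i$, $|v|\le C\mathcal E$ and $\int S^{-1}<\infty$.

**Theorem.** *Let $D\ge3$ and $g>0$, and put*

$$n_1=\frac{(1-g\partial_g)e_1}{2D},\qquad n_2=\frac{(1-g\partial_g)e_2}{2D}+\Pi_2 .$$

*Then*

$$\boxed{\,n_s=n-n_1-\frac{n_2}{n}+o\Big(\frac1n\Big)\,} \tag{4}$$

*in the sense that $\lim_{n\to\infty}\limsup_{L\to\infty}n\,|n_s-n+n_1+n_2/n|=0$. In the same sense,*

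$$\Pi=\Pi_2/n+o(1/n),\qquad E_0/V=gn/2+e_1+e_2/n+o(1/n).$$

The filling may be integer or not. The first coefficient is

$$n_1=\frac12\int(1-\cos k\cdot\hat1)\Big(\frac{\epsilon+g}{E}-1\Big),$$

which is the zero-temperature normal density of Ref. [1]. Since $\Pi_2>0$, the sum-rule bound is not saturated at the next order.

The origin of $\Pi_2$ is simple. The current is diagonal in the phonons, $j=-2i\sum_k\sin(k\cdot\hat1)\,b_k^\dagger b_k$. The cubic term adds triples to the ground state with amplitude $-\Gamma/(\sqrt n\,\mathcal E)$. On a lattice, a triple of zero total momentum carries a current $2v\neq0$.

### D. Analytical Limits

At small $g$, with $W=\int\epsilon^{-1}$, the coefficients reduce to $e_1\simeq-g^2W/4$ and $e_2\simeq g^3W^2/8$. These reproduce the expansion of the two-body ladder sum $\frac12n^2U/(1+UW/2)$.

Large $g$ is the Josephson-array regime. Using $E=2gS/(1-S^2)$,

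$$\frac16\iint\frac{\Gamma^2}{\mathcal E}=\frac g{48}\iint\frac{\sum S_i-6S_1S_2S_3-\sum S_i^3}{S_1S_2S_3}+O(1).$$

Averaging over cubic symmetries replaces $\epsilon_3$ by $\epsilon_1+\epsilon_2-\epsilon_1\epsilon_2/2D$. The $g^2$ terms in $e_2$ then cancel. With $I_0=\int\sqrt\epsilon$, what remains is

$$e_2=-\frac{gI_0^2}{32D}+\frac{I_0\sqrt g}{4\sqrt2}+O(1).$$

As a check, the first term is the Gaussian average of the quartic term of the Josephson cosine. The second is the effect on $e_1$ of the shift $n\to n+\frac12$.

The operator $1-g\partial_g$ removes the first term, so the paramagnetic response dominates $n_2$:

$$n_2=c_D\,g+O(\sqrt g),\qquad c_D=\frac1{12}\iint\frac{v^2}{\sqrt{\epsilon_1\epsilon_2\epsilon_3}\,\sum_i\sqrt{\epsilon_i}} .$$

Keeping the leading large-$g$ part of each coefficient,

$$\frac{n_s}{n}\simeq1-\frac{\sqrt2\,I_0}{8D}\sqrt{\frac U{nJ}}-c_D\frac U{nJ}.$$

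### E. Realm of Validity

The expansion requires small fluctuations in the true ground state. For a configuration $\xi$ of $N-1$ particles, let $\phi_x(\xi)=(a_x\psi)(\xi)>0$.

**Proposition.** *For large $n$ and $L$, every positive integer $m$, and all sites $x,y$:*

*(a) $\|q_x^m\psi\|+\|\tilde a_x^m\psi\|\le C_m$.*

*(b) $\sum_\xi\phi_x^2\,\big|\sqrt n(\phi_y/\phi_x-1)\big|^m\le C_mn$.*

*(c) The average $P_R$ of $P_x$ over a cube of radius $R$ obeys $\lim_{R\to\infty}\limsup_n\limsup_L\|P_R\psi\|=0$.*

The proof, in Appendix C, uses $D\ge3$. We obtain no rate for the remainder in Eq. (4), and no explicit threshold for $n$.

## IV. Outlook

We have determined the ground-state superfluid density one order beyond the Gaussian approximation, with a controlled remainder in infinite volume. The term $\Pi_2/n$ could be isolated by comparing the winding-number and kinetic-energy estimators in quantum Monte Carlo. The theorem does not cover low dimensions, positive temperature or mixtures, all of which Ref. [1] treats at Gaussian order.

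## Appendix A: The Gaussian Limit

In the Husimi (coherent-state) distribution of $\psi$, part (a) of the Proposition bounds all moments of the variables $\tilde a_x$. Anti-normal ordering and Hölder's inequality then show that any $O(n^{-s})$ operator, applied to $\psi$, has norm at most $Cn^{-s}$.

**Lemma 1.** *(i) Expectations of local polynomials in $\alpha,\alpha^\dagger$ converge to their values in $\Omega$, and $\hat\nu\to\nu$ in all moments.*

*(ii) For every such polynomial $F$, $\|\sqrt n\beta_x\psi-F\psi\|\to\|y_x-F\Omega\|$, where*

$$y_{k_3}=-\sqrt{S_3}\int_{k_1}\frac\Gamma{\mathcal E}\,b^\dagger_{k_1}b^\dagger_{k_2}\Omega .$$

*(iii) Let $F=\sum_xF_x$ be Hermitian and translation invariant, where $F_x$ is a cubic polynomial with summable kernel plus $O(n^{-1/2})$. Suppose Wick ordering the cubic part of $F$ produces no linear term. Let $m_F$ be the spectral measure of $K$ in $F\psi/\sqrt V$. Then $\omega\,m_F(d\omega)$ converges weakly to its three-phonon value.*

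*Proof.* The continuity equation and Eq. (2) give

$$[H,q]=-\epsilon P+n^{-1/2}\operatorname{div}\sigma,\qquad [H,P]=-(\epsilon+2g)q+n^{-1/2}\sigma',$$

where $\sigma,\sigma'$ are quadratic up to $O(n^{-1/2})$. For $\beta'=q+SP$ and $k\ne0$, it follows that

$$\sqrt n\,\beta'_k\psi=(K+E_k)^{-1}(\operatorname{div}\sigma+S\sigma')_k\psi, \tag{A1}$$

while $\beta'_{k=0}\psi=0$. The symbols of $\operatorname{div}$ and $S$ are at most $CE_k$. Hence $\|\beta'_x\psi\|\le Cn^{-1/2}$, with no infrared divergence.

(i) Split $\alpha$ with a smooth cutoff at small momentum. The high part is a combination of $b$ and $b^\dagger$ with summable kernels. These $b$ annihilate $\psi$ in the limit, so Wick's theorem holds for that part. The low part is small in mean square, by (c) and $X=\beta'-SP+O(n^{-1/2})$. Interpolation makes it small in every moment. Finally, the variance of $\hat\nu$ is at most that of an average of $\tilde a^\dagger\tilde a$ over any fixed cube. In $\Omega$ this tends to zero with increasing cube size.

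(ii) Consider the joint energy-momentum spectral measures of local polynomials acting on $\psi$. Their moments are expectations of iterated commutators with $H$, so they converge by (i). The limits have compact support, so the measures converge weakly. After the means of $\sigma,\sigma'$ are subtracted, their limits give no mass to $k=0$. The multiplier in Eq. (A1) is bounded, and continuous away from $k=0$. We may therefore pass to the limit.

Now use $\beta=\beta'-n^{-1/2}w+O(n^{-1})$ and the leading-order identity

$$\operatorname{div}\sigma+S\sigma'=[H_3,\beta]+[H_2,w]+Ew .$$

The limit obeys $(\sum E\,b^\dagger b+E_k)y_k=[H_3,\beta_k]\Omega$, which gives the stated $y$.

(iii) The odd moments of $m_F$ are $\langle[F,\operatorname{ad}_H^{2l+1}F]\rangle/2V$, and they converge by (i). The term $-1/V$ in $[\alpha_x,\alpha_y^\dagger]$ contributes a multiple of the spatial average of $\partial F/\partial\alpha$ or $\partial F/\partial\alpha^\dagger$. This vanishes in the limit by hypothesis. The limiting measure is compactly supported in $[0,\infty)$, so these moments determine it. ∎

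## Appendix B: Explicit Calculation of the Superfluid Density

### 1. Kinetic energy

The vector $y$ equals $\beta\psi_1$, where $\psi_1$ is the formal three-phonon state with amplitude $-\Gamma/\mathcal E$. For a finite-range multiplier $f$, Lemma 1(ii) gives

$$n\langle\beta^\dagger f\beta\rangle\to2\iint f_3S_3\,\Gamma^2/\mathcal E^2 . \tag{B1}$$

Next let $F$ be a Hermitian translation-invariant cubic sum with summable kernel and real three-phonon amplitude $\Gamma_F$. Suppose each monomial in $X,P$ contains a factor $X=(\beta+\beta^\dagger)/2$. Commute $\beta$ to the right and $\beta^\dagger$ to the left. Up to $O(n^{-2})$ the commutators are linear, and linear terms have exactly zero mean. Lemma 1(ii) then gives the same limit as the formal state $\Omega+n^{-1/2}\psi_1$:

$$\sqrt n\,\langle F\rangle/V\to-\frac13\iint\Gamma\,\Gamma_F/\mathcal E . \tag{B2}$$

Apply Eq. (B1) with $f=(\epsilon+2g)/4$ to $H_2$, Eq. (B2) to $H_3$, and Wick's theorem to $H_4$. This proves the expansion of $E_0$.

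The remainder cannot simply be differentiated, so we calculate $\langle\partial_gH\rangle$ separately. Let

$$\mathcal G=-\tfrac14\sum_xX(\epsilon+2g)^{-1}P,\qquad \mathcal D=\partial_g+[\mathcal G,\cdot\,].$$

Since $\partial_g\ln S=-(\epsilon+2g)^{-1}$, $\mathcal D$ is the derivative at fixed $b,b^\dagger$. In an eigenstate, $\langle\partial_gH\rangle=\langle\mathcal DH\rangle$.

We have $\mathcal DH_2=V\partial_ge_1+\frac14\sum\beta^\dagger\beta$ and $\partial_gE=S$. Every monomial of $\mathcal DH_3$ contains $X$, and its amplitude is $\partial_g\Gamma$. The coefficient of $1/n$ in $\langle\partial_gH\rangle/V$ is therefore

$$\frac16\iint\frac{\Gamma^2\partial_g\mathcal E}{\mathcal E^2}-\frac13\iint\frac{\Gamma\partial_g\Gamma}{\mathcal E}+\partial_g\frac{\langle H_4\rangle_\Omega}V=\partial_ge_2 .$$

The kinetic energy is $H-g\partial_gH$, so by cubic symmetry

$$\langle a^\dagger_{x+\hat1}a_x\rangle=n-\frac{(1-g\partial_g)(e_1+e_2/n)}{2D}+o(1/n). \tag{B3}$$

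### 2. Response at finite frequency

The current commutes exactly with $\bar a$, with the kinetic energy, and with $\sum\tilde a^2$ and $\sum\tilde a^\dagger\tilde a$. Thus $\sqrt n[H,j]$ equals $[H_3,j]$ plus a sum of $O(n^{-1/2})$ terms. It is odd under reflection, so it has no linear term, and Lemma 1(iii) applies.

Let $\Pi_<$ be the part of $\Pi$ from energies at most $\omega_0$. Since $Kj\psi=[H,j]\psi$, for almost every $\omega_0>0$,

$$n(\Pi-\Pi_<)\to\frac23\iint_{\mathcal E>\omega_0}v^2\Gamma^2/\mathcal E^3 . \tag{B4}$$

### 3. Response at low frequency

It remains to prove

$$\lim_{\omega_0\to0}\limsup\,n\,\Pi_<=0. \tag{B5}$$

*Ground-state representation.* Write $\mathbf 1_{K\le\omega_0}K^{-1}j\psi=f\psi$. The function $f$ is real and translation invariant. On configurations $\xi$ of $N-1$ particles, define

$$\chi=\frac{\bar a\psi}{\sqrt n},\qquad \varrho_x=\frac{\phi_x}{\bar a\psi},\qquad \theta_x=\sqrt n(\varrho_x-1),\qquad G_{x\mu}=\sqrt n\,\nabla_\mu f(\xi+x).$$

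Here $\xi+x$ has one more particle at $x$, and $\nabla_\mu$ is the forward difference in $x$. Write $\mathbb E'F=\sum_\xi\chi^2F$. Evaluating $\langle f\psi,Kf\psi\rangle$ and $\langle f\psi,j\psi\rangle$ gives

$$\Pi_<=\sum_\mu\mathbb E'[\varrho_x\varrho_{x+\hat\mu}G_{x\mu}^2]=\sqrt n\,\mathbb E'[\varrho_x\varrho_{x+\hat1}G_{x1}]. \tag{B6}$$

We also need

$$t_y=\frac{a_y^\dagger\bar a\chi}{\chi},\qquad s_y=\frac{(\bar a\chi)(\xi-y)^2}{\chi(\xi)^2}=\frac{t_y^2}{\xi_y}=2t_y-\xi_y+\frac{(t_y-\xi_y)^2}{\xi_y},$$

with all terms zero if $\xi_y=0$.

*Moments.* Average (b) over $y$, using convexity of $|u-1|^m$ and, for $m\ge2$, of $u^{2-m}|1-u|^m$. This bounds all $\mathbb E'$-moments of $\theta$ and $1/\varrho$.

In the $N$-particle state, $a_y^\dagger\bar a\psi/\psi=\eta_y/\varrho_y(\eta-y)$. The map $h\mapsto\bar a(h\psi)/\bar a\psi$ is an average. By Jensen's inequality and $\|\bar a\|\le\sqrt n$, it contracts every $L^m$ norm with $m\ge2$. Hence $(t-\xi)/\sqrt n$ has bounded moments. The event $\xi_y<n/2$ has probability below every power of $1/n$. So $(t-\xi)/\sqrt\xi$ and $(s-n)/\sqrt n$ also have bounded moments.

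*Null flows.* Call a translation-covariant field $Y_{x\mu}(\xi)$ null if $\sum_\mu\mathbb E'[Y_{x\mu}G_{x\mu}]=0$. A field is null whenever

$$(\operatorname{div}Y)_x=\sum_y\kappa(x,y;\xi-y)\,s_y,\qquad \kappa(x,y;\zeta)=-\kappa(y,x;\zeta). \tag{B7}$$

Indeed, summation by parts turns the pairing into a multiple of

$$\sum_\zeta(\bar a\chi)(\zeta)^2\sum_{x,y}\kappa(x,y;\zeta)f(\zeta+x+y)=0 .$$

This identity is exact and follows from Bose symmetry.

*First subtraction.* Let $\bar t$ be the spatial mean of $t$, and put

$$Y_x=n\varrho_x\varrho_{x+\hat1}+\tfrac12(1-S)(s_x+s_{x+\hat1})-2\bar t-\text{const},$$

regarded as a field in the direction $\hat1$. The divergence of the second term is an odd kernel acting on $s$, so that term is null. The last two terms have zero divergence. Equation (B6) becomes

$$\sqrt n\,\Pi_<=\mathbb E'[Y_xG_{x1}]. \tag{B8}$$

The kernel of $1-S$ is a probability kernel, as one sees by expanding $S=[1-2g/(\epsilon+2g)]^{1/2}$. So $\|Y\|_4\le Cn$.

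We have $\theta\chi=[\alpha+O(n^{-1})]\chi$ and $(t-\bar t)\chi=\sqrt n[\alpha^\dagger+O(n^{-1})]\chi$. Also

$$\alpha+\tfrac12(1-S)(2\alpha^\dagger-q)=\tfrac12\beta-\tfrac12n^{-1/2}(1-S)w+O(n^{-1}).$$

Hence $Y_x=\theta_x\theta_{x+\hat1}+Y'_x+Y'_{x+\hat1}-\text{const}$, where

$$Y'\chi=\tfrac12\sqrt n\,\beta\chi+\tfrac12(1-S)\big[(t-\xi)^2/\xi-w\big]\chi+o(1).$$

Lemma 1 transfers from $\psi$ to $\chi$, because $\bar a/\sqrt n$ is a contraction, is asymptotically isometric, and commutes with local operators up to $1/V$.

Since $X_k\Omega=\sqrt{S_k}\,b^\dagger_{-k}\Omega$, linear forms in $q$ approximate any one-phonon vector, and quadratic forms approximate any two-phonon vector. Both $\theta$ and $(\xi-t)/\sqrt\xi$ act on $\chi$ as $\alpha+o(1)$. They are therefore approximated by linear forms in $L^2$, and by interpolation in $L^4$. The vector $\sqrt n\beta\chi$ tends to a two-phonon vector by Lemma 1(ii).

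Choose the constant to remove the limiting mean of $Y$. For every $\delta>0$ there is then a real quadratic form $h_x(q,q)$ with

$$\limsup\|Y_x-h_x(q,q)\|_2\le\delta .$$

We may take its Fourier kernel to be smooth and to vanish near $k_1=0$, $k_2=0$ and $k_3=-k_1-k_2=0$.

*Second subtraction.* Quadratic fields with the same divergence differ by a null field. Every smooth kernel vanishing near $k_3=0$ is a divergence. We therefore describe such a field by $M(3;1,2)$, defined as $S_1S_2$ times the kernel of its divergence. This function is symmetric in $1,2$. Two types of field are available.

1. Let $Z$ be a cubic form in $q$ with symmetric kernel $z$. Up to $o(1)$, the field $\sqrt n\,\varrho_x\varrho_{x+\hat\mu}\nabla_\mu Z(\xi+x)$ is quadratic, with $M\propto E_3S_1S_2S_3z$. Its cyclic sum is proportional to $\mathcal E\,S_1S_2S_3z$. We choose $z$ to match the cyclic sum belonging to $h$.

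2. In Eq. (B7) take $\kappa=n^{-1/2}\sum_u\kappa(x,y,u)q_u(\zeta)$. We have $n^{-1/2}(s-n)\chi=-P\chi+o(1)$, and $-P$ may be replaced by $S^{-1}q$ away from $k=0$. The shift from $q(\xi-y)$ to $q(\xi)$ leaves a constant, which vanishes because the kernel vanishes at $k_3=0$. So $M$ can be the $(1,2)$-symmetrization of any kernel antisymmetric in $(3,1)$.

After the first type is subtracted, the remaining $M$ has zero cyclic sum. It then equals the $(1,2)$-symmetrization of $\frac23[M(3;1,2)-M(1;3,2)]$, so it is of the second type. We obtain

$$Y=\sqrt n\,\varrho\varrho\,\nabla Z+\text{null}+\mathcal R,\qquad \limsup\|\mathcal R\|_2\le\delta,\qquad\|\mathcal R\|_4\le Cn .$$

*Conclusion.* The event $\varrho\varrho<\frac14$ has probability below every power of $1/n$, so $\limsup\mathbb E'[|\mathcal R|^2/\varrho\varrho]\le4\delta^2$. By Eq. (B6) and the Schwarz inequality, $\mathcal R$ contributes at most $(2\delta+o(1))\sqrt{\Pi_<}$ to Eq. (B8). The gradient term contributes

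$$V^{-1}\langle Z\psi,Kf\psi\rangle\le\sqrt{\Pi_<}\,\Big(\int_0^{\omega_0}\omega\,m_Z(d\omega)\Big)^{1/2}.$$

The kernel $z$ vanishes near each $k_i=0$. By Lemma 1(iii), the last integral tends to zero once $\omega_0$ is small enough. Thus $\limsup n\Pi_<\le4\delta^2$, which proves Eq. (B5).

Equations (1) and (B3)–(B5) prove the Theorem. ∎

## Appendix C: Fluctuation Bounds

Here we prove the Proposition. The symbols $\Pr$ and $\mathbb E$ refer to the stationary Feynman-Kac path measure, whose time-zero law is $\psi^2$. We write $\mathbb E_\eta$ when conditioning on the initial configuration.

### 1. Zeros of the ground state

Call a polynomial stable if it has no zero when all its variables have positive real part. A homogeneous stable polynomial in two variables has only real roots in their ratio. We use the Lieb-Sokal lemma [11]: if $F(u,z)$ is stable, then $F(\partial_z,z)$, with derivatives on the left, is stable or zero.

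Represent $\psi$ by $\mathcal P(z)=\sum_\eta c(\eta)z^\eta$, where $c(\eta)=\psi(\eta)/\sqrt{\eta!}$. The hopping semigroup is a positive linear substitution, so it preserves stability. For $s>0$, so does $1+sz\partial_z$, because $\operatorname{Re}(1/sz+\partial_zF/F)>0$. Combining this with rescaling gives the multiplier $(1+s\eta)e^{-s\eta}$, whose iterates converge to $e^{-t\eta^2}$. By the Trotter formula and Hurwitz's theorem, $e^{-tH}$ preserves stability, and $\mathcal P$ is stable.

Apply $e^{-tH}$ to $(z_*+\sum z_x)^M$, with $z_*$ an extra variable, and set all $z_x$ equal. Newton's inequalities show that the expectation of $e^{-tH}$ in the uniform $N$-particle condensate is log-concave in $N$. Letting $t\to\infty$ shows that $E_0(N)$ is convex. (The same reasoning is used for token graphs in Ref. [12].) Therefore, for some $\bar n>0$, $\psi$ minimizes

$$\tilde H=\sum_{\langle xy\rangle}(a_x-a_y)^\dagger(a_x-a_y)+\frac U2\sum_x(\eta_x-\bar n)^2$$

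over all of Fock space. A coherent trial state gives $\langle(\eta_x-\bar n)^2\rangle\le\bar n$. Hence $|n-\bar n|\le C\sqrt n$ and $\langle q_x^2\rangle\le C$.

Now contract two copies of $\mathcal P$ in all variables except $z_x$. The Lieb-Sokal lemma shows that $\sum_m\Pr(\eta_x=m)u^m/m!$ has only real roots. The law of $\eta_x$ is therefore log-concave. Thus $q_x$ has uniformly exponential tails, which is the first half of (a).

### 2. Rare regions

For a set of sites $A$ with bond boundary $\partial A$,

$$K\ge\frac U4\sum_{x\in A}(\eta_x-n)^2-C|A|-Cn|\partial A| . \tag{C1}$$

To see this, drop the bonds touching $A$ to bound $\tilde H$ below. Bound its ground energy above using a coherent state in $A$ and the ground state of $\tilde H_{\rm out}$ outside. In the latter state, $\langle a_y^\dagger[\tilde H_{\rm out},a_y]\rangle\ge0$ at the most occupied site gives $\langle\eta_y\rangle\le\bar n+1$. Each boundary bond thus costs at most $Cn$.

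Let $T_A$ be the sum of $a^\dagger_xa_y+a_y^\dagger a_x$ over bonds touching $A$. Then $T_A\le2D\sum_{A^+}\eta$, where $A^+$ is $A$ with its neighbors. Giving each jump on these bonds a weight $e^{s(t)}$, the Feynman-Kac formula yields

$$\ln\mathbb E\,e^{\int F\,dt+\sum s}\le\int\sup\operatorname{spec}\big[F+(e^{s(t)}-1)T_A-K\big]dt . \tag{C2}$$

Divide the lattice into a grid of blocks with sides between $\ell$ and $2\ell$. Blocks are adjacent if they touch, even at a corner. Call a block *poor* if $|\eta_x-n|>n/4$ on all its sites at time zero.

Let $\sigma_B$ be the time, capped at 1, of the $\lceil n/4\rceil$-th jump from a site of block $B$. With $m_0=4D\ell+2$, define

$$\Xi_B=\sigma_B^{-m_0}\exp\Big(U\int_0^1\sum_x\eta_x\,dt\Big),\qquad \Upsilon_B=\max(1,\Xi_B/\Xi_0),$$

where $x$ runs over $B$ and its adjacent blocks. Call $B$ *defective* if it is poor or $\Upsilon_B>1$.

**Lemma 2.** *There are $\ell,\Xi_0,c$ such that, for any fixed $\lambda$, large $n$, and any family $\mathcal A$ of blocks,*

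$$\mathbb E\prod_{B\in\mathcal A}\mathbf 1_{B\ \rm defective}\,\Upsilon_B^{\lambda\sqrt n}\le e^{-cn|\mathcal A|}.$$

*Proof.* Let $A$ be the union of the blocks and $F=\sum_A|\eta-n|$. The initial value of $F$ is at most its average over $[0,\tau]$ plus twice the number of jumps touching $A$ in that interval. Equations (C1) and (C2) give

$$\ln\mathbb Ee^{\tau^2F}\le C\tau n|A|(\tau^2+\ell^{-1}+n^{-1}).$$

If all the blocks are poor, then $F\ge n|A|/4$. Choosing $\tau$ small and then $\ell$ large bounds this probability by $e^{-cn|\mathcal A|}$.

Next use Eq. (C2) on $[0,1]$ with $e^{s(t)}=t^{-1/4}$ and a bounded potential on the nearby sites. The integrand is at most $Cn|\mathcal A|t^{-1/2}$, so $\mathbb E\prod\Xi_B^{cn}\le e^{Cn|\mathcal A|}$. For large $\Xi_0$, Markov's inequality bounds the probability that all $\Upsilon_B>1$ by $e^{-n|\mathcal A|}$. Sum over the two kinds of defect and apply Hölder's inequality. The powers of $\Upsilon_B$ cost only $e^{C\lambda\sqrt n|\mathcal A|}$. ∎

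**Lemma 3.** *For $m\ge2$ and sites at most $\rho\ge1$ steps apart, $\sum_\xi\phi_x^{2-m}\phi_y^m\le n(Cm\rho)^{Cm\rho}$.*

*Proof.* First let $x,y$ be neighbors. Condition a tagged particle to start at $y$, so that $\xi$ has law $\phi_y^2/n$. Let it make $l$ jumps in $[0,\tau]$. Prefix the jump $x\to y$ and resample the $l+1$ jump times. Because the interaction is repulsive,

$$\frac{\phi_x}{\phi_y}\ge\mathbb E\Big[\frac\tau{l+1}\exp\Big(-U\int_0^\tau\max_{|z-y|\le l+1}\eta_z\,dt\Big)\,\Big|\,\xi\Big].$$

The tagged hopping operator has norm $2D$, so the Feynman-Kac bound and translation invariance give $\mathbb Ee^l\le C$.

Take $\tau=u^{-1/2}$ with $u$ large. The quantity inside the expectation exceeds $2/u$ unless $l>u^{1/4}$ or the exponent is below $-1$. By Jensen's inequality in time, stationarity and $\mathbb Ee^{cU\eta_z}\le C$, these exceptions have probability at most $Ce^{-cu^{1/4}}$. Markov's inequality gives the same bound for the event $\phi_y/\phi_x>u$. This proves the claim for neighbors.

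Hölder's inequality along a lattice path gives the general case. ∎

### 3. Moving a particle over a long distance

Call a site a *relay* if $|\eta_z-n|\le n/2$. Cut the torus open into a box of blocks, with $x,y$ at least $L/8$ from its faces. An *obstacle* is a connected component of blocks that contain no relay. Let $\mathcal O_{xy}$ be the event that $x,y$ are relays and no obstacle separates them. Put

$$r_{xy}(\eta)=\psi(\eta-x+y)/\psi(\eta).$$

We use boundary connectivity in the following form [14]. Suppose the cycles of a graph are generated by triangles, as they are here. For a connected set and any component of its complement, the vertices of that component adjacent to the set are connected. In particular, the components of any set of blocks and those of its complement form a tree.

**Lemma 4.** *Let $u$ be uniform in a cube of radius $R\ge0$, and let $p$ be even with $p/\sqrt n\to\lambda$. Uniformly in $x,y$,*

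$$\limsup\mathbb E\big(\operatorname{avg}_u\mathbf 1_{\mathcal O_{x+u,y+u}}r_{x+u,y+u}\big)^p\le e^{C\lambda^2a_R},$$

*where $a_R$ is bounded and tends to zero as $R\to\infty$.*

*Proof.* We may assume $x\neq y$.

*Random curves.* Following Ref. [9], put $T=|y-x|_\infty$ and

$$\gamma(t)=x+u+\frac tT(y-x)+\mathcal W(\min(t,T-t)),\qquad \mathcal W(t)=c_0\sum_{i\ge0}2^{3i/4}\mathcal W_i(2^{-i}t).$$

Each $\mathcal W_i$ is transverse to an axis of largest displacement. It vanishes at 0 and interpolates linearly between independent uniform points of $[-1,1]^{D-1}$ at the positive integers. For small $c_0$, the curve is Lipschitz and stays well inside the box.

Given the variables that determine $\mathcal W$ up to time $t$, the value $\mathcal W(t+k)$ has density at most $Ck^{-3/2}$. Here we use $D\ge3$. For two independent curves, define

$$I=\sum_{t,t'=0}^Te^{-|\gamma(t)-\gamma'(t')|}.$$

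On each half of $\gamma$, read from its endpoint, the conditional expectation of the remaining sum is bounded. Khasminskii's lemma gives $\mathbb Ee^{cI}\le C$. Averaging the first $k$ terms over $u$ also gives

$$\mathbb EI\le a_R\equiv C\inf_{k\ge1}\big[k^{-1/2}+k(1+R)^{-2}\big].$$

*Chains.* On the event $\mathcal O$, follow $\gamma$ and detour along the boundary of each obstacle it meets. Erase loops and select a relay in each block. This gives a chain of distinct relays from $x+u$ to $y+u$, determined by $\gamma$ and $\eta$.

To each link $e=(z,z')$ assign a route of $m_e\le m_0$ jumps: a fixed geodesic, followed by undoing and redoing its last step. No route is an initial segment of another.

Let $\omega$ be the unordered collection of particle paths on $[0,1]$. Its total Feynman-Kac weight with initial configuration $\eta$ is $c(\eta)$. If a path begins with the route of $e$, we may *cut* it by deleting those jumps, so that it starts at $z'$. The inverse operation has volume

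$$Z_e(\omega)=\sum_{\text{paths starting at }z'}T_i^{m_e}/m_e!,$$

where $T_i$ is the time of the first jump, capped at 1.

For a list of links, define

$$\Lambda(\omega)=\sum_{\mathcal I}\frac{e^{-\Delta_{\mathcal I}}}{\prod_eZ_e(\omega^{\mathcal I})}.$$

Here $\mathcal I$ selects distinct paths, one beginning with each listed route. The collection $\omega^{\mathcal I}$ results from cutting them, and $\Delta_{\mathcal I}$ is the change in the interaction action.

Let $\eta'$ be $\eta$ with one particle moved along each listed link. Changing variables to $\omega^{\mathcal I}$ gives

$$c(\eta)\,\mathbb E_\eta\Lambda\le c(\eta'). \tag{C3}$$

Equality holds when the links end at distinct sites, since the only loss comes from requiring the inverse operations to use distinct paths. A nonnegative function of $\omega^{\mathcal I}$ may be inserted, and its $\mathbb E_{\eta'}$-expectation then multiplies the right side.

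For a single chain the moves telescope. Hence $r=\kappa\,\mathbb E_\eta\Lambda$, with $\kappa=\sqrt{(\eta_{y+u}+1)/\eta_{x+u}}$.

*Products of chains.* By Jensen's inequality it suffices to bound $\mathbb E\prod_{i=1}^p\mathbf 1_{\mathcal O}\kappa_i\Lambda_i$ for $p$ independent curves. Expand the product and let $\mathcal I=\bigcup\mathcal I_i$.

Two chains can select the same path only on the same link. If $k$ chains use a link, there are at most $k^{2d}/d!$ coincidence patterns with $d$ repetitions. Let $k_B$ count the chains passing within two blocks of $B$, and let $k_e$ be its value at the end of $e$.

We compare each term with the term of Eq. (C3) that cuts every path of $\mathcal I$ once. The two agree except near blocks with $k_B\ge2$. With $\Xi_B$ evaluated on $\omega^{\mathcal I}$, the differences there are as follows.

- The interaction is on-site and quadratic, so cross terms between chains cost at most $e^{Ck_B^2/n}$.
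- At the end of a link, at least $n/8$ uncut paths wait until $\sigma_B$. Hence $Z_e\ge cn\sigma_B^{m_0}$, and the other chains change $Z_e$ by at most $2k_B$. Replacing $Z_e(\omega^{\mathcal I_i})$ by $Z_e(\omega^{\mathcal I})$ costs at most $(1+Ck_B\Xi_B/n)^{Ck_B}$.
- Each repetition leaves one extra factor $1/Z_e$ and one extra interaction factor. Their product is at most $C\Xi_B/n$.
- The factor $\prod\kappa_i\sqrt{\eta!/\eta'!}$, which converts $c$ to $\psi$, costs at most $e^{Ck_B^2/n}$ per block and $C$ per repetition.

Therefore

$$\psi(\eta)\,\mathbb E_\eta\prod_i\kappa_i\Lambda_i\le\sum_{(d_e)}\psi(\eta')\prod_e\frac{(Ck_e^2/n)^{d_e}}{d_e!}\;\mathbb E_{\eta'}\!\prod_{B:k_B\ge2}\!e^{Ck_B^2/n}\Upsilon_B^{Cp}.$$

Given the curves and $(d_e)$, the shift $\eta'-\eta$ is fixed. It is at most $Cp$ on each site, so every obstacle of $\eta$ is poor in $\eta'$.

Multiply by $\psi(\eta)$, use $2ab\le a^2+b^2$, and sum over $\eta$ and $(d_e)$. The result is at most

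$$\mathbb E\prod_{B:\hat k_B\ge2}e^{C\hat k_B^2/n}\,\Upsilon_B^{Cp}. \tag{C4}$$

To define $\hat k_B$, group defective blocks into clusters, linking those within a fixed distance $2C_1$. Then $\hat k_B$ counts the curves for which $B$ is within $C_1$ of the curve or of a cluster that the curve meets. For large enough $C_1$, $\hat k_B\ge k_B$.

*Averaging.* Blocks farther than $C_1$ from all clusters contribute at most $\exp(Cn^{-1}\sum_{i<j}I_{ij})$. Every other contributing block is near a cluster that lies close to at least two curves.

Sum over all families of such clusters using Lemma 2. A cluster of $s$ blocks has weight at most $e^{-cns}$, and at most $C^s$ such clusters contain a given block. A cluster close to both $\gamma_i(t)$ and $\gamma_j(t')$ has $s\ge c|\gamma_i(t)-\gamma_j(t')|$. So the sum is again at most $\exp(Cn^{-1}\sum_{i<j}I_{ij})$.

Finally, write $\sum_{i<j}$ as $p-1$ times an average over perfect matchings, as in Ref. [15]. Jensen's inequality bounds Eq. (C4) by

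$$(\mathbb Ee^{CpI/n})^{p/2}\le\exp\big(C\lambda^2a_R+o(1)\big).\qquad∎$$

### 4. Proof of (b)

We first show the weaker bound

$$\sum_\xi\phi_x^{2-m}\phi_y^m\le C_mn. \tag{C5}$$

Center the box on a shortest segment from $x$ to $y$, and let $\eta=\xi+x$. Let $\rho\ge1$ be the least radius at which the cubes of blocks about $x$ and $y$ are joined by blocks that are not poor. Cap $\rho$ at $\max(1,\lfloor|x-y|_\infty/40\ell\rfloor)$.

If the cubes of a given radius $l$ are not joined, the tree property shows that a single component of poor blocks meets every path between them. It has size $s\ge cl^{D-1}$ and lies within $Cs$ of $x$ or $y$. Lemma 2 gives $\Pr(\rho>l)\le e^{-cnl^2}$.

Below the cap, choose $x',y'$ within $C\rho$ of $x,y$ such that $\xi+x'\in\mathcal O_{x'y'}$. At the cap take $x'=y'=x$. On the set $\mathcal B$ of configurations with given $\rho,x',y'$, the summand of Eq. (C5) is the geometric mean of

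$$\mathbf 1_{\mathcal B}\phi_x^2,\qquad \phi_x^{6-4m}\phi_{x'}^{4m-4},\qquad \mathbf 1_{\mathcal B}\phi_{x'}^{4-4m}\phi_{y'}^{4m-2},\qquad \phi_{y'}^{2-4m}\phi_y^{4m}.$$

Lemma 3 bounds the second and fourth sums. Lemma 4 with $R=0$ bounds the third. The tail of $\rho$ dominates the factor $(C\rho)^{C\rho}$ and the number of choices of $x',y'$. Hölder's inequality then proves Eq. (C5).

By the same cluster count and the tails of $q$, the complement of $\mathcal O_{xy}$ has probability below every power of $1/n$. Equation (C5) makes its contribution to (b) negligible. On $\mathcal O_{xy}$,

$$\phi_y/\phi_x=r_{xy}\sqrt{(\eta_y+1)/\eta_x}.$$

Lemma 4 with $R=0$ and $\lambda=1$ therefore bounds all moments of the positive part of $\sqrt n(\phi_y/\phi_x-1)$. Exchanging $x$ and $y$ bounds the negative part. ∎

### 5. Proof of (a)

Part (b) gives $\|(a_x-a_y)\psi\|\le C$. For higher moments, take $x\ne y$ and consider

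$$F(s)=\big\langle(a_x^\dagger a_y^\dagger)^m\,[a_x+a_y+s(a_x-a_y)]^{2m}\big\rangle .$$

This polynomial is even by reflection symmetry. It has real roots by the Lieb-Sokal lemma, applied to $(\partial_x\partial_y)^m\mathcal P$ and $\mathcal P$. Hence $F(s)=F(0)\prod_{i=1}^m(1-\lambda_is^2)$ with $\lambda_i\ge0$.

By positivity and the tails of $q$, $F(0)$ is of order $n^{2m}$. Use the Husimi variables $z_x,z_y$, and put $d=z_x-z_y$. The variable $d$ has bounded variance, and $|z_x|>2\sqrt n$ has negligible weight. So the $s^2$ coefficient is $O(n^{2m-1})$, which means $\sum\lambda_i\le C/n$. The top coefficient of $F$ is thus $O(n^m)$.

After division by $n^m$, the normal symbol of that coefficient is

$$\big[-|d|^2+d(\bar z_y\tilde q_x-\bar z_x\tilde q_y)/\sqrt n\big]^m,\qquad \tilde q=(|z|^2-n)/\sqrt n .$$

Anti-normal ordering gives $(-1)^m|d|^{2m}$ plus terms of lower degree in $d,\bar d$. Their coefficients are polynomials in $\tilde q$, $z/\sqrt n$ and $\bar z/\sqrt n$, all of which have bounded moments. Hölder's inequality bounds the Husimi mean of $|d|^{2m}$. Averaging over $y$ completes (a). ∎

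### 6. Proof of (c)

By (a) and (b), $\sqrt n(r_{xy}-1)$ has bounded moments. Expanding the identity $\sqrt{\eta_x(\eta_y+1)}\,r_{xy}\psi=a_x^\dagger a_y\psi$ gives

$$\sqrt n(r_{xy}-1)\psi=\tfrac12(P_y-P_x)\psi+o(1).$$

Let $Q=\operatorname{avg}_u\sqrt n(r_{x+u,y+u}-1)$. Its mean tends to zero. Lemma 4 with $\lambda=a_R^{-1/2}$, together with $r^p\ge p(r-1)_+$, gives $\limsup\mathbb EQ_+\le C\sqrt{a_R}$. By interpolation, $\limsup\mathbb EQ^2\to0$ as $R\to\infty$, uniformly in $x,y$. Averaging over $y$ and using $\sum_yP_y=0$ proves (c). ∎

## References

1. Y. Yanay and E. J. Mueller, arXiv:1209.2446.
2. A. M. Rey et al., J. Phys. B **36**, 825 (2003).
3. F. Caleffi, M. Capone, C. Menotti, I. Carusotto and A. Recati, Phys. Rev. Research **2**, 033276 (2020).
4. *"Depletion" of Superfluid Density: Universal Low-temperature Thermodynamics of Superfluids*, arXiv:2506.22683.
5. E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. B **66**, 134529 (2002).
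6. L. Boßmann, S. Petrat and R. Seiringer, Forum Math. Sigma **9**, e28 (2021).
7. N. Mokrzański, M. Napiórkowski and J. Wojtkiewicz, arXiv:2602.16566.
8. OpenAI, *Ground-state condensation in the dilute hard-sphere gas*; *A density-uniform condensate bound for dilute Bose gases*; *Quantum Depletion for Fixed Bounded Repulsive Potentials*. Preprints, github.com/openai/math (2026).
9. I. Benjamini, R. Pemantle and Y. Peres, Ann. Probab. **26**, 1198 (1998); O. Häggström and E. Mossel, ibid., 1212.
10. Y. Peres and A. Sly, arXiv:1409.4490.
11. E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981).
12. J. Borcea and P. Brändén, Invent. Math. **177**, 541 (2009); D. Wei, arXiv:2609.26802.
13. S. R. S. Varadhan, *Nonlinear diffusion limit for a system with nearest neighbor interactions II*, Pitman Res. Notes Math. **283**, 75 (1993).
14. Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).
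15. W. Hoeffding, J. Amer. Statist. Assoc. **58**, 13 (1963).
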